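\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Open Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eval}{\mathtt{Eval}}

\title{Optimal Space-Time Tradeoffs for Permutation Problems\\ via Nested Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the space-time tradeoffs for permutation problems of bounded degree over idempotent semi-rings, among \emph{all} algorithms that treat the semi-ring as a black box. For every space bound, the best exponent of the running time is the value of an entropy minimization problem. The resulting optimal base $\gamma^*$ of the space-time product satisfies $2.828<\gamma^*<3.093$. The previous upper bounds were $3.1861$, by Jabal Ameli, Nederlof and Wang, and $3.1819$, by Andoni, Dallant, Kozma and Yu. The previous lower bounds applied only to algorithms built from a single set system.

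We also treat semi-rings that are not idempotent, and hence exact counting. Over an \emph{arbitrary} semi-ring we obtain space $S$ and time $T$ with $S\cdot T=O(3.263^N)$, where the previous base was $3.864$.
\end{abstract}

\section{Introduction}

Two classical methods aggregate over all orderings of $N$ elements in single-exponential time. Dynamic programming over subsets~\cite{Bellman,HK} takes $O^*(2^N)$ time and space.\footnote{$O^*(\cdot)$ hides factors polynomial in $N$. Logarithms are binary, $h$ is the binary entropy function, and $H$ and $I$ denote entropy and mutual information.} Divide and conquer~\cite{Savitch,GS} takes $4^{N+o(N)}$ time and polynomial space. For both, the product of space and time is about $4^N$. Koivisto and Parviainen identified the following general setting for these methods.

\begin{definition}[\cite{KP}]
A \emph{permutation problem of degree $d$} over a semi-ring $(R,\oplus,\otimes)$ asks for $\bigoplus_{\pi\in S_N}f(\pi)$, where
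\[
f(\pi)=\bigotimes_{p=1}^N f_p\bigl(\{\pi_1,\dots,\pi_p\},\pi_{\max\{1,p-d+1\}},\dots,\pi_p\bigr)
\]
for given $R$-valued functions $f_1,\dots,f_N$. The semi-ring is \emph{idempotent} if $a\oplus a=a$ for all $a\in R$.
\end{definition}

\paragraph{Space-Time Tradeoffs.}
For bounded degree, the product was lowered to about $3.93^N$ in~\cite{KP}. Jabal Ameli, Nederlof and Wang~\cite{JNW} and Dallant and Kozma~\cite{DK} then restricted the dynamic program to relabeled copies of a small set system with many maximal chains. This led to the following result.

\begin{theorem}[\cite{JNW}]\label{thm:old}
Permutation problems of bounded degree over idempotent semi-rings admit an algorithm with space $S$ and time $T$ such that $S\cdot T\le 3.1861^N$.
\end{theorem}

Andoni, Dallant, Kozma and Yu~\cite{ADKY} showed that the best base obtainable from a set system lies between $3.1818$ and $3.1819$. These algorithms visit a permutation many times, so they rely on idempotency. Without it, the best base we know of is $3.864$~\cite{DK}. Two questions remain.

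\begin{problem}\label{op}
\textbf{(a)} What is the smallest base for which Theorem~\ref{thm:old} holds? \textbf{(b)} How much of the improvement survives over arbitrary semi-rings?
\end{problem}

Theorem~\ref{thm:old} speaks about every idempotent semi-ring, so the natural model for part (a) is the following. A \emph{semi-ring algorithm} is a random access machine with additional cells that hold elements of $R$. It may load $0$, $1$ or a value of some $f_p$ into such a cell. It may also copy, add and multiply cells, and test two cells for equality. The algorithms of~\cite{KP,JNW,DK,ADKY} are of this kind. Our upper bounds are deterministic and count all steps and all memory. Our lower bounds allow randomness and count only semi-ring operations and semi-ring cells.

\paragraph{Nested Guessing.}
A set-system algorithm makes one guess about the permutation, and that guess must keep the table small at every position. We first guess only enough to store the table at the middle position. The two halves then make further guesses of their own, and their results are accumulated in the stored table. The numbers of guesses of the two halves are therefore added and not multiplied. This step can be repeated inside each half.

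\subsection*{Our results}

Let $U$ be uniform on $[0,1]$, and let $X_t$ be the indicator of $U\le t$. One should think of $U$ as the relative position of a random element in the permutation.

\begin{definition}[Plan]\label{def:plan}
A \emph{plan} $\cP$ is a finite rooted tree in which each node $v$ has a closed interval $J_v$ and a finite-valued random variable $Y_v$, its \emph{hint}, such that:
\begin{itemize}
\item The root has interval $[0,1]$. The intervals of the children of $v$ divide $J_v$ into consecutive pieces of positive length with rational endpoints.
\item The hint of the parent of $v$ is a function of $Y_v$. Each map $u\mapsto\Pr[Y_v=y\mid U=u]$ is a step function with rational breakpoints.
\end{itemize}
Let $K_v=J_v$ if $v$ is a leaf. Otherwise let $K_v$ be the set of endpoints of the intervals of its children. With $H_v(t):=H(X_t\mid Y_v)$, define
\[
\sigma(\cP):=\max_v\max_{t\in K_v}H_v(t),\qquad
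\tau(\cP):=\max_v\max_{t\in K_v}\bigl(I(U;Y_v)+H_v(t)\bigr).
\]
Finally, let $\gamma^*:=\inf_{\cP}2^{\sigma(\cP)+\tau(\cP)}$.
\end{definition}

For plans with one node, this is the entropy formulation of set systems from~\cite{ADKY}. To avoid idempotency we use plans of a special form.

\begin{definition}[Splitting plan]
A plan is \emph{splitting} if there are a finite-valued random variable $Z$, the \emph{group}, independent of $U$, and finite sets $\Theta_{v,z}\subseteq J_v$ of rational \emph{thresholds} with the following property. Each hint $Y_v$ consists of $Z$ and the bits $X_\theta$ with $\theta\in\Theta_{u,Z}$, where $u$ ranges over $v$ and its ancestors.
\end{definition}

\begin{restatable}{lemma}{lemAlgo}\label{lem:algo}
Let $\cP$ be a plan and $\eps>0$. A semi-ring algorithm solves permutation problems of bounded degree over idempotent semi-rings in space $O(2^{(\sigma(\cP)+\eps)N})$ and time $O(2^{(\tau(\cP)+\eps)N})$. If $\cP$ is splitting, the same holds over all semi-rings.
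\end{restatable}

We give one explicit plan of each kind.

\begin{restatable}{lemma}{lemSplit}\label{lem:split}
There is a splitting plan with $\sigma=3/8$ and $\tau\le 1.33111$, so that $2^{\sigma+\tau}<3.263$.
\end{restatable}

\begin{restatable}{lemma}{lemBest}\label{lem:best}
There is a plan with $\sigma\le 0.3902$ and $\tau\le 1.2387$, so that $2^{\sigma+\tau}<3.093$.
\end{restatable}

Conversely, every semi-ring algorithm gives rise to a plan. Take commuting variables $x_{A,a}$ for $a\in A\subseteq[N]$. Finite sets of monomials in these variables form a commutative idempotent semi-ring under union and pairwise product. The \emph{generic instance} is the problem of degree one over this semi-ring with $f_p(A,a)=\{x_{A,a}\}$.

\begin{restatable}{lemma}{lemConverse}\label{lem:converse}
For all $c,\eps>0$ there is a $k$ such that the following holds for all large multiples $N$ of $k$. Suppose that some run of a semi-ring algorithm solves the generic instance of size $N$ with $S$ cells and $T\le 2^{cN}$ operations. Then there is a plan $\cP$ with $\sigma(\cP)\le\frac{\log S}{N}+\eps$ and $\tau(\cP)\le\frac{\log T}{N}+\eps$.
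\end{restatable}

\begin{restatable}{lemma}{lemBasic}\label{lem:basic}
Every plan satisfies $\sigma(\cP)+\tau(\cP)\ge 3/2$.
\end{restatable}

Our two theorems follow directly. The first combines Lemmas~\ref{lem:algo}, \ref{lem:best}, \ref{lem:converse} and~\ref{lem:basic}. The second combines Lemmas~\ref{lem:algo} and~\ref{lem:split}.

\begin{theorem}[Main theorem]\label{thm:main}
Consider permutation problems of a fixed degree $d\ge1$ over idempotent semi-rings.
\begin{enumerate}
\item For all $s,t\ge0$ the following are equivalent.
\begin{itemize}
\item For every $\eps>0$, some semi-ring algorithm solves these problems in space $O(2^{(s+\eps)N})$ and time $O(2^{(t+\eps)N})$.
\item For every $\eps>0$, some plan has $\sigma\le s+\eps$ and $\tau\le t+\eps$.
\end{itemize}
\item A semi-ring algorithm with $S\cdot T=O(\gamma^N)$ exists for every $\gamma>\gamma^*$ and for no $\gamma<\gamma^*$.
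\item We have $2\sqrt2\le\gamma^*<3.093$. In particular, $S\cdot T=O(3.093^N)$ is achieved.
\end{enumerate}
\end{theorem}

\begin{theorem}[Arbitrary semi-rings]\label{thm:general}
Permutation problems of bounded degree over every semi-ring admit an algorithm with $S\cdot T=O(3.263^N)$.
\end{theorem}

Theorem~\ref{thm:main} answers Open Problem~\ref{op}\textbf{(a)} with a formula, and does so along the whole tradeoff curve. We do not evaluate this formula beyond the stated bounds. For part \textbf{(b)}, the optimal base lies between $\gamma^*$ and $3.263$, and we do not determine it.

\subsection*{Related Work}

\paragraph{Set Systems and Entropy.}
The closest work is~\cite{ADKY}. From it we take the entropy formulation and the chain-rule argument that passes from $N$ elements to one. The root hint in Section~\ref{sec:best} is modeled on its two-valued construction. Covering the permutations greedily is as in~\cite{JNW,DK}. Our nested version is the type covering lemma~\cite{CK}, applied as in successive refinement~\cite{EC}.

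\paragraph{Recursion with Stored Tables.}
Dallant and Kozma~\cite[Lemma 3.4]{DK} place divide and conquer on top of a set-system algorithm, guessing the middle prefix completely. Guessing only a class of midpoints and storing a table for that class goes back at least to the reachability algorithm of~\cite{BBRS}. Guessing the statistics of small bunches to obtain a balanced partition is similar to Kronecker scaling~\cite{BKKN}.

\paragraph{Lower Bounds.}
The exchange of subtrees between parse trees in Section~\ref{sec:low} is the standard tool for monotone computation, due to Jerrum and Snir~\cite{JS}. Cutting a computation into blocks of consecutive steps is also standard. We apply it at several scales at once.

\paragraph{Specific Problems.}
The \textsc{Traveling Salesperson Problem} has recently been solved in subexponential time~\cite{JMNW,WRI}. Those algorithms use its succinct input and algebraic cancellation. They do not extend to general permutation problems, which have $N2^{N-1}$ independent input values already for $d=1$.

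\subsection*{Organization}
Section~\ref{sec:algo} turns plans into algorithms. Section~\ref{sec:con} constructs the two plans. Section~\ref{sec:low} proves the lower bounds, and Section~\ref{sec:conc} discusses what remains open.

\section{From Plans to Space-Time Tradeoffs}\label{sec:algo}

We have $I(U;Y_v)+H_v(t)=h(t)+I(U;Y_v\mid X_t)$, and the right side cannot decrease from a parent to a child. This gives the following.

\begin{observation}\label{obs:leaves}
The maximum defining $\tau(\cP)$ is attained at a leaf. Moreover, $I(U;Y_v)+H_v(t)\le\tau(\cP)$ for every node $v$ and every $t\in J_v$.
\end{observation}

Fix a plan and a large constant $k$ such that all endpoints, breakpoints and thresholds are multiples of $1/k$. The intervals $[(j-1)/k,j/k]$ are called \emph{slots}. Give every leaf one child for each of its slots, with the same hint. This changes neither $\sigma$ nor $\tau$, and now every leaf is a slot.

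We may assume that $N$ is divisible by any given constant. Indeed, we can add $O(1)$ dummy elements and use factors $0$ and $1$ to force them to come last, in a fixed order.

Write $\pi^{(p)}=\{\pi_1,\dots,\pi_p\}$ and $\pi[j]=\pi^{(jN/k)}$. The elements of $\pi[j]\setminus\pi[j-1]$ \emph{lie in slot $j$}. The \emph{slot vector} of $\pi$ lists the slot of every element.

\subsection{Evaluating a Schedule}

\begin{definition}
A \emph{schedule} has a finite set $G_v$ of \emph{guesses} for each node $v$. If $v$ has parent $u$, then each guess in $G_v$ has a parent guess in $G_u$. For each $g\in G_v$ and each $j$ with $j/k\in J_v$, the schedule has a nonempty family $\cA(g,j)$ of sets of size $jN/k$. This family is contained in the corresponding family of the parent guess.

An \emph{assignment} for $\pi$ is a choice of $g_v\in G_v$ for all nodes $v$ that respects parents and satisfies $\pi[j]\in\cA(g_v,j)$ whenever $j/k\in J_v$. Let $\mu(\pi)$ be the number of assignments for $\pi$.
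\end{definition}

\begin{lemma}\label{lem:eval}
Suppose that the root guesses, the guesses with a given parent, and the members of each family can be listed with polynomial delay and working space. Let $M_v$ be the maximum of $|\cA(g,j)|$ over $g\in G_v$ and $j/k\in K_v$. Then, over any semi-ring, $\bigoplus_\pi\mu(\pi)f(\pi)$ can be computed in
\[
\text{space } O^*\Bigl(2^{N/k}+\max_vM_v\Bigr)\quad\text{and time } O^*\Bigl(2^{(h(1/k)+1/k)N}\sum_v|G_v|M_v\Bigr).
\]
Here $\mu(\pi)f(\pi)$ denotes the sum of $\mu(\pi)$ copies of $f(\pi)$.
\end{lemma}

\begin{proof}
A \emph{state} is a set $A$ together with a sequence of $\min\{d,|A|\}$ distinct elements of $A$, regarded as the last elements placed. A \emph{table} on a family stores a value for each state whose set is in the family. We keep tables in search trees.

A \emph{route} $\rho$ from a state with set $A$ to a state with set $A'\supseteq A$ is an ordering of $A'\setminus A$ that transforms the first state into the second. It determines the ordered product $f(\rho)$ of the factors $f_p$ with $|A|<p\le|A'|$.

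Let $J_v=[l/k,r/k]$ and $g\in G_v$. For a route $\rho$ across $J_v$, let $\mu_g(\rho)$ count the ways to extend $g_v=g$ to the subtree of $v$ so that the conditions of an assignment hold on that subtree. The procedure $\Eval(v,g,\alpha)$ takes a table $\alpha$ on $\cA(g,l)$ and returns the table on $\cA(g,r)$ given by
\begin{equation}\label{eq:eval}
\omega'\ \longmapsto\ \bigoplus_{\omega}\ \bigoplus_{\rho\text{ from }\omega\text{ to }\omega'}\mu_g(\rho)\,\bigl(\alpha(\omega)\otimes f(\rho)\bigr).
\end{equation}

If $v$ is a leaf, go through all states $\omega$ of $\alpha$ and all ways to add $N/k$ elements. There are at most $2^{h(1/k)N}$ such ways. Whenever the resulting set is in $\cA(g,r)$, sum over the orderings of the added elements by dynamic programming over subsets, in $O^*(2^{N/k})$ time and space.

Otherwise let $v_1,\dots,v_m$ be the children of $v$, with endpoints $j_0/k<\dots<j_m/k$. Put $\alpha_0=\alpha$. For $i=1,\dots,m$, start with the zero table $\alpha_i$ on $\cA(g,j_i)$ and go through all $g'\in G_{v_i}$ with parent $g$. For each of them, restrict $\alpha_{i-1}$ to $\cA(g',j_{i-1})$, call $\Eval$ for $v_i$ and $g'$ on this restriction, and add the result to $\alpha_i$. Return $\alpha_m$.

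The conditions imposed by $g$ follow from those imposed by its children. So if $\rho$ is cut into routes $\rho_1,\dots,\rho_m$, then $\mu_g(\rho)=\prod_i\sum_{g'}\mu_{g'}(\rho_i)$. Now~\eqref{eq:eval} follows by induction and distributivity. Factors are never reordered, so $\otimes$ need not be commutative.

To get the answer, call $\Eval$ for every root guess, with value $1$ at the empty state, and add up all returned entries. Each pair $(v,g)$ is called once. Restricting and adding tables for such a call takes $O^*(M_v)$ time, since we list the families of $g$ itself. The recursion holds $O(1)$ tables at any time.
\end{proof}

\subsection{Balanced Groups}

The quantities in a plan refer to uniformly distributed positions. The next lemma lets us assume this distribution inside prescribed groups of elements, without counting any permutation twice.

\begin{lemma}\label{lem:balance}
Fix $k$, $\delta>0$ and a finite probability vector $(p_z)$. The set $S_N$ can be partitioned into at most $2^{\delta N}$ classes, which can be listed in $O^*(2^{\delta N})$ time and polynomial space, such that:
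\begin{enumerate}
\item Membership of $\pi$ in a class is a conjunction of polynomial-time conditions, each on a single set $\pi[j]$.
\item Each class comes with a partition of $[N]$ into sets $V_z$ and with numbers $n_{z,j}=p_zN/k+O(1)$. For every $\pi$ in the class, exactly $n_{z,j}$ elements of $V_z$ lie in slot $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $[N]$ into bunches of a constant size $b$ with $(b+1)^{k/b}\le2^\delta$. The \emph{type} of a bunch under $\pi$ records how many of its elements lie in each slot. A class prescribes the types of all bunches, with $N/k$ elements per slot in total. There are at most $(b+1)^{kN/b}$ choices. Prescribing the types amounts to prescribing the size of the intersection of each $\pi[j]$ with each bunch, which proves the first property.

Given a class, distribute the bunches of each type among the sets $V_z$ in the proportions $p_z$, rounding to whole bunches. There are only $O(1)$ types, so the total rounding error is $O(1)$.
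\end{proof}

\subsection{From a Plan to a Schedule}

\lemAlgo*

\begin{proof}
Let $\delta=\eps/4$, and choose $k$ so large that $h(1/k)+1/k\le\delta$. We apply Lemma~\ref{lem:balance}, with a vector $(p_z)$ specified below, and treat the classes one at a time. By the first property, we can set $f(\pi)=0$ outside the current class by modifying the functions $f_{jN/k}$. The required sum is the sum of the results for all classes.

For each class we construct a schedule with
\begin{equation}\label{eq:sizes}
|G_v|\le2^{N\cdot I(U;Y_v)+O(\log N)},\qquad |\cA(g,j)|\le2^{N\cdot H_v(j/k)+O(\log N)}\quad\text{for }g\in G_v,
\end{equation}
using $O^*(2^{\delta N})$ time and space for preprocessing. Every $\pi$ in the class will have $\mu(\pi)\ge1$, and even $\mu(\pi)=1$ if the plan is splitting. Lemma~\ref{lem:eval} then gives the result. We repeatedly use that a multinomial coefficient whose entries are within $O(1)$ of $n$ times a fixed distribution $\nu$ equals $2^{nH(\nu)\pm O(\log n)}$.

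\paragraph{Splitting plans.}
Take $p_z=\Pr[Z=z]$. A guess $g\in G_v$ specifies a set $C_{z,\theta}\subseteq V_z$ for each group $z$ and each threshold $\theta$ of that group at $v$ or at an ancestor of $v$. These sets have size $\sum_{i\le k\theta}n_{z,i}$ and increase with $\theta$. The parent guess forgets the sets for the thresholds that are new at $v$.

The family $\cA(g,j)$ consists of the sets $A$ such that, for every $z$,
\[
|A\cap V_z|=\sum_{i\le j}n_{z,i},\qquad C_{z,\theta}\subseteq A\ \text{ if }\theta\le j/k,\qquad A\cap V_z\subseteq C_{z,\theta}\ \text{ if }\theta\ge j/k .
\]
Both $|G_v|$ and $|\cA(g,j)|$ are products of one multinomial coefficient per group. Since $I(U;Y_v)=H(Y_v\mid Z)$, these products satisfy~\eqref{eq:sizes}. Guesses and families are easily listed with polynomial delay.

For $\pi$ in the class, the sets $C_{z,\theta}=\pi[k\theta]\cap V_z$ form an assignment. No other assignment exists. Indeed, a threshold $\theta\in\Theta_{v,z}$ lies in $J_v$, so the condition $\pi[k\theta]\in\cA(g_v,k\theta)$ forces this choice of $C_{z,\theta}$. Hence $\mu(\pi)=1$.

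\paragraph{General plans.}
Take $q$ groups with $p_z=1/q$, where the constant $q$ is chosen below. Consider one group $V=V_z$, and let $n=|V|$. Let $W\in[k]$ be the slot containing $U$. The law of a hint given $U$ is constant on slots, so $I(U;Y_v)=I(W;Y_v)$.

Rounding from the root downward, choose nonnegative integers
\[
n_v(j,a)=n\Pr[W=j,\,Y_v=a]+O(1)
\]
that are consistent in the following sense. At the root, $\sum_an_v(j,a)=n_{z,j}$. If $v$ has parent $u$, then summing $n_v(j,a)$ over the values $a$ that refine a value $a'$ of $Y_u$ gives $n_u(j,a')$.

A \emph{labeling} for $v$ is a map $y$ from $V$ to the values of $Y_v$ that uses each value $a$ exactly $\sum_jn_v(j,a)$ times. It \emph{fits} a slot vector if, for all $j$ and $a$, exactly $n_v(j,a)$ elements with label $a$ lie in slot $j$. Define
\[
\cA(y,j)=\Bigl\{A\subseteq V:\ |A\cap y^{-1}(a)|=\sum_{i\le j}n_v(i,a)\text{ for all }a\Bigr\}.
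\]
This family has size $2^{nH_v(j/k)+O(\log n)}$. It is contained in the family of the labeling that $y$ induces for the parent. If $y$ fits the slot vector of $\pi$, then $\pi[j]\cap V\in\cA(y,j)$ for all $j$.

Fix a labeling $y'$ for the parent $u$ of $v$. For the root, use a constant $Y_u$ and the constant labeling. There are $2^{nH(Y_v\mid Y_u)\pm O(\log n)}$ labelings for $v$ that refine $y'$. Each slot vector on $V$ that is fitted by $y'$ is fitted by $2^{nH(Y_v\mid W,Y_u)\pm O(\log n)}$ of them. There are at most $k^n$ slot vectors. So the greedy algorithm finds a list of
\[
2^{nI(W;Y_v\mid Y_u)+O(\log n)}
\]
refinements of $y'$ that together fit every slot vector fitted by $y'$. Computing and storing these lists for all $v$ and $y'$ takes time and space $O(C^n)$, where $C$ depends only on the plan and on $k$. Choose $q$ so large that $C^{1/q}\le2^\delta$.

A guess at $v$ consists of one labeling for each group, taken from the list of the corresponding labeling in the parent guess. Its families consist of the unions of one member of $\cA(y,j)$ from each group. The chain rule along the path from the root to $v$ gives~\eqref{eq:sizes}. For $\pi$ in the class, choosing fitting labelings from the root downward gives an assignment. Hence $\mu(\pi)\ge1$, and $\mu(\pi)f(\pi)=f(\pi)$ by idempotency.
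\end{proof}

\section{Construction of Efficient Plans}\label{sec:con}

Both plans are symmetric under $U\mapsto1-U$, so we describe only their left halves. In both, the function $H_v$ at a leaf is concave on each of a few pieces. On each piece we bound it by its tangent at one point, and we tabulate that point together with the value and the derivative there. Computed numbers are accurate to one unit in their last digit.

\subsection{A Splitting Plan}

\lemSplit*

\begin{proof}
Use four groups, with probabilities $0.592$, $0.033$, $0.297$ and $0.078$. The root has children $[0,0.5]$ and $[0.5,1]$. The node $[0,0.5]$ has the two leaves $[0,0.29]$ and $[0.29,0.5]$ as children. The thresholds are as follows.
\begin{center}
\begin{tabular}{l|cccc}
node & $[0,1]$ & $[0,0.5]$ & $[0,0.29]$ & $[0.29,0.5]$\\\hline
threshold & $0.5$ & $0.29$ & $0.205$ & $0.37$\\
used by groups & $1,2$ & $3$ & $2,4$ & $4$
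\end{tabular}
\end{center}
At a node $v$, the thresholds of group $z$ at $v$ and its ancestors divide $[0,1]$ into cells. If $t$ lies in the cell $[l,r]$, this group contributes
\[
\Pr[Z=z]\cdot(r-l)\,h\Bigl(\frac{t-l}{r-l}\Bigr)
\]
to $H_v(t)$. This term is concave in $t$, with derivative $\Pr[Z=z]\log\frac{r-t}{t-l}$.

At the root, $H_v(0.5)=0.297+0.078=3/8$. At the node $[0,0.5]$,
\[
H_v(0.29)=0.3125\,h(0.58)+0.078\,h(0.29)=0.37446,
\]
and $H_v(0.5)\le 3/8$ because conditioning does not increase entropy. At the two leaves we get the following values.
\begin{center}
\begin{tabular}{c|ccc|c}
piece & $t_0$ & $H_v(t_0)$ & $H_v'(t_0)$ & bound on the piece\\\hline
$[0,0.205]$ & $0.178$ & $0.37371$ & $+0.006$ & $0.3740$\\
$[0.205,0.29]$ & $0.233$ & $0.37464$ & $-0.007$ & $0.3749$\\\hline
$[0.29,0.37]$ & $0.347$ & $0.37237$ & $+0.001$ & $0.3725$\\
$[0.37,0.5]$ & $0.391$ & $0.37120$ & $-0.003$ & $0.3713$
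\end{tabular}
\end{center}
Hence $\sigma=3/8$. At the first and the second leaf, respectively, $I(U;Y_v)$ equals
\begin{align*}
0.625+0.297\,h(0.29)+0.078\,h(0.205)+0.0165\,h(0.41)&<0.95621,\\
0.625+0.297\,h(0.29)+0.078\,h(0.37)&<0.95717.
\end{align*}
By Observation~\ref{obs:leaves}, $\tau\le\max\{0.95621+0.3749,\ 0.95717+0.3725\}=1.33111$. Finally, $\log3.263>1.70619$.
\end{proof}

\subsection{Our Best Plan}\label{sec:best}

The root hint of the next plan predicts in which half an element lies. The left half divides the elements predicted to be in it into an earlier and a later kind. It also singles out the few early elements for which the prediction was wrong.

\lemBest*

\begin{proof}
The root has the two leaves $[0,\frac12]$ and $[\frac12,1]$ as children. The hint $Y$ of the left leaf takes values in $\{1,2,3,4\}$, and the root hint tells whether $Y\in\{1,2\}$.

Table~\ref{tab:plan} defines step functions $p_1,\dots,p_4$ on $[0,1]$ with sum $1$. Put $c_i(x)=\int_0^xp_i$ and $r=p_3+p_4$. Then
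\[
\bigl(c_1(1),\dots,c_4(1)\bigr)=(0.568166,\ 0.355230,\ 0.0116,\ 0.065004),\qquad \eta:=\int_0^1r=0.076604 .
\]
Put $\lambda=0.011834/\eta$. The law of $Y$ given $U$ is as follows.
\begin{itemize}
\item If $U\le\frac12$, then $Y=i$ with probability $p_i(2U)$.
\item If $U>\frac12$, put $r_0=r(2-2U)$. Then $Y$ equals $1$, $2$ and $4$ with probabilities $\lambda r_0$, $(1-\lambda)r_0$ and $1-r_0$, respectively.
\end{itemize}
Replacing $U$ by $1-U$ exchanges the two values of the root hint. So the mirror image of $Y$ refines the same root hint, and we use it for the right leaf.

\begin{table}[t]
\centering
\begin{tabular}{c|rrrr|ccc}
piece & \multicolumn{4}{c|}{$1000\cdot(p_1,p_2,p_3,p_4)$} & $x_0$ & $G(x_0)$ & $G'(x_0)$\\\hline
$[0,0.40]$ & 864 & 112 & 24 & 0 & 0.377 & 0.78014 & $+0.002$\\
$[0.40,0.44]$ & 775 & 203 & 19 & 3 & 0.423 & 0.78019 & $+0.001$\\
$[0.44,0.48]$ & 722 & 255 & 14 & 9 & 0.457 & 0.78022 & $-0.002$\\
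$[0.48,0.52]$ & 645 & 328 & 9 & 18 & 0.503 & 0.78014 & $-0.003$\\
$[0.52,0.56]$ & 593 & 373 & 5 & 29 & 0.538 & 0.78019 & $-0.004$\\
$[0.56,0.60]$ & 514 & 442 & 3 & 41 & 0.582 & 0.78020 & $+0.002$\\
$[0.60,0.64]$ & 464 & 480 & 0 & 56 & 0.618 & 0.78018 & $-0.001$\\
$[0.64,0.68]$ & 386 & 542 & 0 & 72 & 0.662 & 0.78023 & $+0.002$\\
$[0.68,0.72]$ & 333 & 576 & 0 & 91 & 0.698 & 0.78021 & $-0.004$\\
$[0.72,0.76]$ & 261 & 626 & 0 & 113 & 0.742 & 0.78019 & $+0.003$\\
$[0.76,0.80]$ & 219 & 640 & 0 & 141 & 0.778 & 0.78021 & $-0.003$\\
$[0.80,0.846]$ & 162 & 663 & 0 & 175 & 0.822 & 0.78022 & $+0.001$\\
$[0.846,1]$ & 121 & 658 & 0 & 221 & 0.867 & 0.77952 & $-0.009$
\end{tabular}
\caption{The hint of the left leaf, as a function of $x=2U$, and one tangent of $G$ on each piece.}
\label{tab:plan}
\end{table}

The root hint is uniform and mispredicts $X_{1/2}$ with probability $\eta$, for either of its values. So at the root, $H_v(\frac12)=h(\eta)=0.39010$.

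We have $\Pr[Y=i]=m_i/2$ with $(m_1,\dots,m_4)=(0.58,\,0.42,\,0.0116,\,0.9884)$. For $x\in[0,1]$ we also have $\Pr[Y=i,\,U\le x/2]=c_i(x)/2$. Therefore $H(X_{x/2}\mid Y)=G(x)/2$, where
\[
G(x)=\sum_{i=1}^4m_i\,h\Bigl(\frac{c_i(x)}{m_i}\Bigr),\qquad
G'(x)=\sum_{i:\,p_i(x)>0}p_i(x)\log\frac{m_i-c_i(x)}{c_i(x)} .
\]
Each $c_i$ is affine on each piece, so $G$ is concave there. The tangents in Table~\ref{tab:plan} give $G\le0.7804$ on all of $[0,1]$. Hence $\sigma\le0.3902$.

It remains to bound the mutual information. We have
\begin{align*}
H(Y)&=1+\tfrac12\bigl(h(0.58)+h(0.0116)\bigr)=1.536339,\\
H(Y\mid U)&=\tfrac12\Bigl(\int_0^1H(p_1,\dots,p_4)+\int_0^1h(r)+\eta\,h(\lambda)\Bigr)\\
&=\tfrac12(0.98730+0.34083+0.04757)=0.687849 .
\end{align*}
So $I(U;Y)<0.8485$, and $\tau\le0.8485+0.3902=1.2387$ by Observation~\ref{obs:leaves}. Finally, $\sigma+\tau\le1.6289$ and $\log3.093>1.6290$.
\end{proof}

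\section{Limits of Semi-ring Algorithms}\label{sec:low}

\subsection{Warm-up: A Basic Bound for Plans}

\lemBasic*

\begin{proof}
Let $v$ be the deepest node with $[\frac14,\frac34]\subseteq J_v$. Then $K_v$ contains some point $a\in(\frac14,\frac34)$. By symmetry assume $a\le\frac12$, and put $c=(1+a)/2\in J_v$. By Observation~\ref{obs:leaves},
\[
\sigma+\tau\ \ge\ H(X_a\mid Y_v)+H(X_c\mid Y_v)+I(U;Y_v)\ \ge\ H(X_a,X_c)=h(a)+1-a .
\]
The last expression is concave in $a$, and it is at least $3/2$ at both $a=\frac14$ and $a=\frac12$.
\end{proof}

\subsection{Every Algorithm Yields a Plan}

For a random permutation, we look at the times at which the algorithm reads its $N$ factors. The leading digits of these times will serve as hints. If two consecutive factors are read far apart, then some cell must remember the prefix between them.

\lemConverse*

\begin{proof}
Choose $k\ge2$ with $h(1/k)\le\eps/3$, and an integer $D$ with $c/D\le\eps/3$.

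\paragraph{Parse trees.}
Call the loads, additions and multiplications of the run \emph{gates}, and number them from $0$ in the order of execution. A copied value stays identified with the gate that created it. A gate is \emph{alive after} gate $t$ if its number is at most $t$ and it is an operand of a gate with number larger than $t$. Such a gate occupies a cell, so at most $S$ gates are alive after $t$.

A \emph{parse tree} of a gate is obtained by unfolding the computation from that gate. We keep one operand of each addition and both operands of each multiplication, and we end in loads of variables or of $1$. The value of a gate is exactly the set of products of the leaves of its parse trees.

The output consists of the monomials $x^\pi=\prod_px_{\pi^{(p)},\pi_p}$ for $\pi\in S_N$. Say that the variable $x_{A,a}$ has \emph{level} $|A|$. The variable of level $p$ in $x^\pi$ determines both $\pi^{(p)}$ and $\pi^{(p-1)}$. For each $\pi$, fix a parse tree of the output with product $x^\pi$. Let $t_p(\pi)$ be the number of the gate that loads its variable of level $p$.

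\begin{claim}\label{clm:swap}
Let a gate $g$ occur in the trees of $\pi$ and $\pi'$. Suppose that its subtree in the tree of $\pi$ contains exactly one of the variables of levels $p$ and $p+1$. Then $\pi^{(p)}=\pi'^{(p)}$.
\end{claim}

\begin{proof}
Write $x^\pi=ML$, where $M$ is the product of that subtree. Let $M'$ be the product of the subtree of $g$ in the tree of $\pi'$. Exchanging the subtrees gives another parse tree of the output, so $M'L=x^\rho$ for some permutation $\rho$. Exactly one of the levels $p$ and $p+1$ occurs in $L$, so the other occurs in $M'$. Thus $x^\rho$ shares a variable of one of these levels with $x^\pi$, and a variable of the other with $x^{\pi'}$. It follows that $\pi^{(p)}=\rho^{(p)}=\pi'^{(p)}$.
\end{proof}

Write the gate numbers with $D$ digits in base $B=\lceil T^{1/D}\rceil$. For $1\le p<N$, let $\ell(p,\pi)$ be the number of leading digits that $t_p(\pi)$ and $t_{p+1}(\pi)$ have in common. These gates are different, so $\ell(p,\pi)<D$.

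\begin{claim}\label{clm:cut}
Fix $p$ and a string $\omega$ of $\ell<D$ digits. Consider the permutations $\pi$ for which $\ell(p,\pi)=\ell$ and $t_p(\pi)$ begins with $\omega$. Among them, $\pi^{(p)}$ takes at most $BS$ values.
\end{claim}

\begin{proof}
Take such a $\pi$, and let the earlier of the loads $t_p(\pi)$ and $t_{p+1}(\pi)$ have digit $e$ after $\omega$. Let $t$ be the largest number that begins with $\omega e$. The later load comes after $t$, and hence so does the root of the tree.

On the path from the earlier load to the root, take the last gate $g$ with number at most $t$. It is alive after $t$, and its subtree contains the earlier load but not the later one. There are at most $B$ choices for $t$, and then at most $S$ choices for $g$. By Claim~\ref{clm:swap}, the gate $g$ determines $\pi^{(p)}$.
\end{proof}

\paragraph{The tree.}
Put $p_j=jN/k$. For $1\le j<k$, let
\[
\ell_j(\pi)=\min\{\ell(p,\pi):p_j\le p<p_{j+1}\}.
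\]
The numbers $t_p(\pi)$ with $p_j\le p\le p_{j+1}$ all share their first $\ell_j(\pi)$ digits. Fix the most frequent value $(\ell_1,\dots,\ell_{k-1})$ of this vector. From now on, let $\pi$ be uniform among the permutations with that value. There are at least $N!/D^k$ of them.

For $0\le\ell\le D$, the nodes at depth $\ell$ are the pieces into which $[0,1]$ is cut by the points $j/k$ with $\ell_j<\ell$. Ordered by inclusion between consecutive depths, they form a tree with root $[0,1]$ whose leaves are the slots.

For a node $v$ at depth $\ell$, let $Q_v$ be the first $\ell$ digits of $t_{p_j}(\pi)$, where slot $j$ is any slot in $J_v$. By the definition of the nodes, the choice of $j$ does not matter. The variable $Q_v$ takes at most $T$ values, and it determines the corresponding variable of the parent. If $v$ is the leaf for slot $j$, then $Q_v$ identifies the load of level $p_j$. Hence
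\begin{equation}\label{eq:leaf}
H(\pi[j]\mid Q_v)=0 .
\end{equation}

Now let $v$ be an internal node at depth $\ell$, and let $j/k$ be a point of $K_v$ in the interior of $J_v$. Then $\ell_j=\ell$. So there is a $p$ with $p_j\le p<p_{j+1}$ and $\ell(p,\pi)=\ell$, and $t_p(\pi)$ begins with $Q_v$. Given $Q_v$, there are at most $N$ choices for $p$, and then at most $BS$ choices for $\pi^{(p)}$ by Claim~\ref{clm:cut}. The set $\pi[j]$ arises from $\pi^{(p)}$ by deleting fewer than $N/k$ elements. Hence
\begin{equation}\label{eq:inner}
H(\pi[j]\mid Q_v)\le\log(NBS)+h(1/k)N .
\end{equation}

\paragraph{The hints.}
The last step follows~\cite{ADKY}. Let $w=(w_1,\dots,w_N)$ be the slot vector of $\pi$. Each slot vector belongs to $((N/k)!)^k$ permutations, so
\[
H(w)\ge\log\frac{N!}{D^k\,((N/k)!)^k}=N\log k-O(\log N).
\]
Choose $i\in[N]$ uniformly and independently of $\pi$, and then choose $U$ uniformly in slot $w_i$. Every slot contains exactly $N/k$ elements, so $U$ is uniform on $[0,1]$. Define
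\[
Y_v=(i,\,w_1,\dots,w_{i-1},\,Q_v).
\]
These hints are finite-valued and refine along the tree, and their laws given $U$ are constant on slots. So they form a plan $\cP$. By the chain rule,
\begin{align*}
I(U;Y_v)&=\log k-\tfrac1NH(w\mid Q_v)\ \le\ \tfrac1N\log T+o(1),\\
H_v(j/k)&=\tfrac1N\sum_{i=1}^NH\bigl(\mathbf 1[w_i\le j]\ \big|\ w_1,\dots,w_{i-1},Q_v\bigr)\ \le\ \tfrac1NH(\pi[j]\mid Q_v).
\end{align*}

Let $v$ be the leaf for slot $j$, and let $t\in J_v$. By~\eqref{eq:leaf} we have $H_v(j/k)=0$. Since $X_t$ and $X_{j/k}$ differ with probability at most $1/k$, we get $H_v(t)\le h(1/k)$. By Observation~\ref{obs:leaves},
\[
\tau(\cP)\le\tfrac1N\log T+h(1/k)+o(1).
\]

Let $v$ be internal. At the points of $K_v$ in the interior of $J_v$, inequality~\eqref{eq:inner} gives
\[
H_v(j/k)\le\tfrac1N\log S+c/D+h(1/k)+o(1).
\]
An endpoint of $J_v$ is either $0$ or $1$, where $H_v$ vanishes, or such an interior point for an ancestor. The same bound therefore holds there, and so it bounds $\sigma(\cP)$. Both error terms are below $\eps$ for large $N$.
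\end{proof}

\paragraph{Pure dynamic programming.}
The lower bound also applies to straight-line programs that use only $\min$ and $+$ on the input values and solve the problem of degree one for all real weights. To see this, run such a program on the generic instance. The exponent vectors of the output monomials give the same minimum for every linear objective as those of the monomials $x^\pi$. So the two sets have the same convex hull. This hull is a $0/1$-polytope, and its only integer points are its vertices. Hence the output is exactly $\{x^\pi:\pi\in S_N\}$, and Lemma~\ref{lem:converse} applies.

\section{Concluding Remarks}\label{sec:conc}

For black-box algorithms over idempotent semi-rings, the only remaining task is to evaluate the infimum in Definition~\ref{def:plan}. We do not claim that the plan of Section~\ref{sec:best} is optimal. We expect Lemma~\ref{lem:basic}, which looks at a single node, to be much further from the truth. Dual certificates in the style of~\cite{ADKY} might narrow the gap. By Lemma~\ref{lem:converse}, any such certificate would apply to all semi-ring algorithms.

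For arbitrary semi-rings, Theorem~\ref{thm:general} does not reach the base of Theorem~\ref{thm:old}. A general hint lets several labelings fit the same permutation, and we do not know how to select one of them by conditions on single prefixes. It is open whether the optimal base is still $\gamma^*$, or whether exact counting is strictly more expensive.

Finally, Lemma~\ref{lem:converse} says nothing about algorithms that subtract, compare weights by size, or inspect the representation of the input. Any base below $\gamma^*$ for a particular semi-ring has to come from properties of that semi-ring beyond commutativity and idempotent addition.

\section{AI Disclosure}
This paper was written by an AI model. The numerical values in Section~\ref{sec:con} were computed without software. Each is a finite sum of rational multiples of logarithms of rationals, and all data needed to recompute them are given there.

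\end{document}
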